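\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sq}{\mathsf{q}}
\newcommand{\sfp}{\mathsf{p}}
\newcommand{\se}{\mathsf{e}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Stability of Boussinesq solitons]{Nonlinear stability and instability of solitons for the Boussinesq equation}
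\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The solitons of the ill-posed Boussinesq equation are linearly unstable. We determine when they are nonlinearly stable among solutions without growing nonlinear Fourier modes. Every multi-soliton, breathers included, is orbitally stable in the supremum norm under perturbations that are small in the weighted Sobolev space $H^{4,s}$, $s>1/2$. For $s<1/2$, and in particular in every unweighted Sobolev space, arbitrarily small perturbations in the same class reach arbitrarily large amplitude.
\end{abstract}

\maketitle

\noindent{\small{\sc AMS Subject Classification (2020)}: 35B35, 35C08, 37K15, 37K45, 76B25.}

\noindent{\small{\sc Keywords}: Boussinesq equation, solitons, breathers, orbital stability, sum rule.}

\section{Introduction}

The Boussinesq equation \cite{B1872}
\begin{equation}\label{bq}
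u_{tt}=u_{xx}+(u^2)_{xx}+u_{xxxx}
\end{equation}
describes long waves on shallow water. It is integrable \cite{Z1974} and has multi-soliton solutions \cite{H1973} as well as breathers \cite{TM1989,BZ2002}. It is also ill-posed, because waves of wave number above $1$ are amplified exponentially. Berryman \cite{B1976} showed in 1976 that its solitons are linearly unstable. Their nonlinear stability has remained an open problem, although the water waves they represent are very robust. For the well-posed equation with the opposite sign of $u_{xxxx}$ there is a stability theory, see e.g. \cite{BS1988,BCDM}. It starts from the energy, whose second variation for \eqref{bq} has infinitely many positive and infinitely many negative directions.

Building on \cite{DTT1982}, Charlier and Lenells \cite{CLmain,CLsol} constructed an inverse scattering transform for \eqref{bq}. They identified the physically relevant data as those whose growing \emph{nonlinear} Fourier modes vanish, and proved that generic data of this kind give global solutions. Other data can blow up \cite{CLmain,Cblow}. In \cite{CLsol} they named two goals for this theory: soliton resolution and the stability of solitons. They obtained the first in \cite{CLres}, for generic data and outside some transition zones. Those asymptotics concern one solution at a time and do not imply stability. Moreover, the solitons themselves violate the genericity assumptions. Simulations of solitons with the high frequencies filtered out can be found in \cite{CEL}.

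This paper addresses the second goal. The answer depends on how well localized the perturbation is.
\begin{enumerate}[$-$]
\item Theorem \ref{stabth} proves stability. A solution without growing modes that starts near a multi-soliton, in a slightly weighted $L^1$ Sobolev norm, stays uniformly close to a single multi-soliton. Breathers and equal velocities are allowed, and the perturbation need not be generic.
\item Corollary \ref{onecor} specializes this to the solitary wave.
\item Theorem \ref{instth} proves instability. With less localization, arbitrarily small perturbations without growing modes become arbitrarily large. In weighted $L^2$ spaces the two theorems meet at the weight $|x|^{1/2}$.
\item Proposition \ref{radprop} shows that Theorem \ref{stabth} applies to an infinite-dimensional family of global solutions with radiation.
\end{enumerate}

The difficulty in Theorem \ref{stabth} is that a small perturbation does not have small scattering data. At the edges of the band of triple spectrum the reflection coefficients are of size one, and we have no control of the number or multiplicity of the poles there. In addition, a soliton is an embedded eigenvalue, which a perturbation can turn into a breather. We therefore do not solve the inverse problem. Instead we use self-adjointness of the Lax operator to derive a sum rule at each point $(x,t)$. Combined with a time-independent multiplier that suppresses the edges, it bounds the distance from the eigenfunction to that of an exact multi-soliton.

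Expanding a square against an outer function goes back to Szeg\H{o} \cite{Sz}; see \cite{PY2001} for the case with point masses and \cite{DK1999} for sum rules as a source of a priori bounds. The positivity we use is related to that of the nonlocal Riemann--Hilbert problem for KP-I \cite{Zhou1990}. The examples in Theorem \ref{instth} adapt to \eqref{bq} the superregular breathers found by Zakharov and Gelash \cite{ZG2014} for the nonlinear Schr\"odinger equation.

Section \ref{mainsec} contains the statements and Section \ref{directsec} the scattering theory. Stability is proved in Section \ref{stabsec} and instability in Section \ref{instsec}. The appendix constructs the multi-solitons and their radiating perturbations.

\subsection{Notation}
\begin{enumerate}[$-$]
\item $\lesssim$ denotes an inequality up to a constant factor $C$, and $\asymp$ a two-sided one.
\item $D=-i\partial_x$, $\langle x\rangle=(1+|x|^2)^{1/2}$, and $\C_\pm$ are the open upper and lower half-planes.
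\item $p^*=-\bar p$, and $X^\dagger(p)=\overline{X(\bar p)}$ for a function $X$ of $p\in\C$.
\item $\|\cdot\|_2$ is the norm of $L^2(\R,dp)$. Integrals over $\R$ are principal values at infinity.
\item $\mathcal S$ is the Schwartz space, and $H^{k,s}$ has the norm $\sum_{j\le k}\|\langle x\rangle^s\partial_x^jf\|_{L^2}$.
\end{enumerate}

\section{Main results}\label{mainsec}

We write \eqref{bq} as $u_t=v_x$, $v_t=u_x+(u^2)_x+u_{xxx}$, and then measure $x$ in units of $2\sqrt3$ and $t$ in units of $4\sqrt3$. This gives
\begin{equation}\label{sys}
u_t=2v_x,\qquad v_t=2(u+u^2)_x+\tfrac16u_{xxx}.
\end{equation}
A \emph{Schwartz class solution} is a smooth real solution such that $u(\cdot,t)$ and $v(\cdot,t)$ are bounded in $\mathcal S$, locally uniformly in $t$. The system \eqref{sys} is equivalent to $L_t=i[D^2-4u,L]$, where
\[
L=\lambda(D)-\mathsf Q,\qquad \lambda(p)=p^3-3p,\qquad \mathsf Q=3(uD+Du)+6v .
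\]
The operator $L$ is self-adjoint on $H^3(\R)$.

\subsection{Growing modes}
Let $\sH_R=\{p\in\C_+:\re p=\sqrt{3+3(\im p)^2}\}$, $\sH_L=\{p^*:p\in\sH_R\}$, and $\sH=\sH_L\cup\sH_R$. Let $\Omega_+\subset\C_+$ be the open region between these two curves and $\Omega_-$ its complex conjugate. Put
\[
\Omega_0=\{p:(\re p)^2>3+3(\im p)^2\}\setminus[-2,2].
\]
By the \emph{roots} of a number $\lambda$ we mean the three solutions of $\lambda(p)=\lambda$. If $\lambda\notin[-2,2]\cup i\R$, they can be labeled $q,p,r$ with $\im q>\im p>\im r$, and then $q\in\Omega_+$, $p\in\Omega_0$, $r\in\Omega_-$. We call $p$ the middle root. Two roots lie in $\C_+$ if $\im\lambda>0$, and one if $\im\lambda<0$.

For $p\in\sH$ we have $\lambda(p^*)=\lambda(p)$. There is a unique solution of $Lf=\lambda(p)f$ with $e^{-ipx}f\to1$ as $x\to+\infty$, and it satisfies
\begin{equation}\label{bdef}
e^{-ipx}f(x,p)=a(p)+b(p)e^{i(p^*-p)x}+o(1),\qquad x\to-\infty.
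\end{equation}
The flow multiplies $b(p)$ by $e^{4t\re p\,\im p}$.

\begin{definition}\label{nogrow}
Real data $u,v\in\mathcal S$ have \emph{no growing modes} if $b=0$ on $\sH_R$.
\end{definition}

This is Assumption 2.10 of \cite{CLsol}, since $b|_{\sH_R}$ is the entry $s_{12}(k)$, $k\in(0,i)$, of the scattering matrix used there. The decaying modes $b|_{\sH_L}$ are allowed.

\subsection{Multi-solitons}
Let $\mathcal D=\{q\in\Omega_+:\im\lambda(q)\ge0\}$. Choose distinct points $q_1,\dots,q_n\in\mathcal D$, $n\ge0$, with middle roots $p_j$, and nonzero constants $c_j$.
\begin{enumerate}[$-$]
\item If $\lambda(q_j)\in\R$ (a soliton), require $ic_j>0$ and form the triple $(q_j,\bar q_j,c_j)$.
\item If $\lambda(q_j)\notin\R$ (a breather), form the triples $(q_j,p_j,c_j)$ and $(\bar p_j,\bar q_j,-\bar c_j)$.
\end{enumerate}
List all triples as $(\sq_l,\sfp_l,\mathsf c_l)$ and set
\begin{equation}\label{tau}
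E_l=\mathsf c_l\,e^{i(\sq_l-\sfp_l)x+i(\sq_l^2-\sfp_l^2)t},\qquad
\tau=\det\Big(\delta_{lk}-\frac{E_l}{\sq_l-\sfp_k}\Big).
\end{equation}
The \emph{multi-soliton with parameters $q_1,\dots,q_n$} is $u=\frac12\partial_x^2\log\tau$, $v=\frac14\partial_x\partial_t\log\tau$. Such formulas go back to \cite{H1973}; see also \cite{CLres}. Each multi-soliton is a global Schwartz class solution with $b=0$ on all of $\sH$ (Lemma \ref{mslemma}). For $|c|>1$, the parameter $q=-c+i\sqrt{3(c^2-1)}$ gives the translates of the solitary wave $S_c(x-2ct)$, where
\[
S_c=(Q_c,-cQ_c),\qquad Q_c(x)=\tfrac32(c^2-1)\sech^2\big(\sqrt{3(c^2-1)}\,x\big).
\]

\subsection{Stability}
For $\sigma>0$, let
\[
\|(u,v)\|_{(\sigma)}=\sum_{j=0}^4\int_\R\langle x\rangle^\sigma\big(|\partial_x^ju|+|\partial_x^jv|\big)dx .
\]

\begin{theorem}[Stability of multi-solitons]\label{stabth}
Let $(U,V)$ be a multi-soliton with parameters $q_1^0,\dots,q_n^0$, and let $\sigma>0$. There are $\delta_0,C>0$ with the following property. Let $(u,v)$ be a Schwartz class solution of \eqref{sys} on $\R\times[0,T)$, $T\le\infty$, whose initial data have no growing modes and satisfy
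\begin{equation}\label{close}
\|(u-U,v-V)(\cdot,0)\|_{(\sigma)}\le\delta,\qquad 0<\delta\le\delta_0 .
\end{equation}
Then there is a multi-soliton $(u^\sharp,v^\sharp)$ with parameters $q_1,\dots,q_n$ such that $|q_j-q_j^0|\le C\delta$ and
\[
\sup_{x\in\R,\ 0\le t<T}\big(|u-u^\sharp|+|v-v^\sharp|\big)\le C\delta^{1/4}.
\]
\end{theorem}

\begin{corollary}[Orbital stability of the solitary wave]\label{onecor}
If $(U,V)=S_c(x-2ct)$ in Theorem \ref{stabth}, then there is a $c'$ with $|c'-c|\le C\delta$ such that
\[
\sup_{x\in\R,\ 0\le t<T}\big|(u,v)(x,t)-S_c(x-2c't)\big|\le C\delta^{1/4}.
\]
\end{corollary}

Both results are proved in Section \ref{stabsec}. We also see there that the corollary cannot be improved to convergence to a solitary wave, because $S_c$ is a limit in $\mathcal S$ of breathers.

If the data satisfy the genericity Assumptions 2.1 and 2.2 of \cite{CLsol} and have no growing modes, then the solution exists with $T=\infty$ by \cite[Theorem 2.11]{CLsol}. For other data, Theorem \ref{stabth} is an a priori estimate; we do not prove existence for all of them. The next result, proved in the appendix, provides many global solutions that satisfy \eqref{close}.

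\begin{proposition}[Radiating perturbations]\label{radprop}
Let $(U,V)$ be a multi-soliton. There is an infinite-dimensional real vector space of functions $\mathsf r$ such that, for each $\mathsf r$ and all small real $s$, there is a global Schwartz class solution without growing modes whose initial data determine $s\mathsf r$ and tend to $(U,V)(\cdot,0)$ in $\mathcal S$ as $s\to0$. It is not a multi-soliton unless $s\mathsf r=0$.
\end{proposition}

\subsection{Instability}

\begin{theorem}[Instability of multi-solitons]\label{instth}
Let $(U,V)$ be a multi-soliton and let $K>0$. For all small $\epsilon>0$ there is a global Schwartz class solution $(u^\epsilon,v^\epsilon)$ without growing modes such that
\begin{equation}\label{inst1}
|\partial_x^k(u^\epsilon-U)(x,0)|+|\partial_x^k(v^\epsilon-V)(x,0)|\le C_k\,\epsilon\,e^{-\epsilon|x|/C},\qquad k\ge0,
\end{equation}
with constants independent of $\epsilon$, and
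\begin{equation}\label{inst2}
\liminf_{t\to\infty}\ \sup_{x\in\R}u^\epsilon(x,t)\ge K .
\end{equation}
\end{theorem}

The proof is in Section \ref{instsec}. The perturbation in \eqref{inst1} tends to zero in $W^{k,p}$ for all $k$ and $p>1$, and in $H^{k,s}$ for all $k$ and $s<1/2$. On the other hand, the $H^{4,s}$ norm controls $\|\cdot\|_{(\sigma)}$ if $0<\sigma<s-1/2$. Thus, among solutions without growing modes, \emph{multi-solitons are stable under perturbations in $H^{4,s}$ for $s>1/2$ and unstable for $s<1/2$}. We leave $s=1/2$ open, and we do not claim that the exponent $1/4$ is optimal.

\section{The direct problem}\label{directsec}

Let $u,v\in\mathcal S$ be real. Sections \ref{eigsub} and \ref{polesub} are largely a scalar version of material from \cite{CLmain,CLsol}. We include the arguments because we cannot assume genericity.

\subsection{Eigenfunctions}\label{eigsub}
If $L\varphi_1=\lambda\varphi_1$ and $L\varphi_2=\bar\lambda\varphi_2$, then
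\[
[\varphi_1,\varphi_2]:=D^2\varphi_1\,\bar\varphi_2+D\varphi_1\,\overline{D\varphi_2}+\varphi_1\overline{D^2\varphi_2}-(3+6u)\varphi_1\bar\varphi_2
\]
is independent of $x$. If $\varphi_1,\varphi_2$ are both eigenfunctions for $\bar\lambda$, then the conjugate of $\mathcal W(\varphi_1,\varphi_2):=\varphi_1D\varphi_2-\varphi_2D\varphi_1$ is an eigenfunction for $\lambda$. Both facts follow by differentiation. When the roots $z$ of $\lambda$ are distinct, Levinson's theorem \cite[Chapter 3]{CoL} gives, at each end of the line, a basis of eigenfunctions asymptotic to the $e^{izx}$. All such asymptotics may be differentiated twice.

Let $K_\lambda(x)=i\sum_ze^{izx}/\lambda'(z)$, summed over the roots of $\lambda$. This is entire in $\lambda$. For $q\in\overline{\Omega_+}\cup[-2,2]$, define the Jost solution $f$ by
\begin{equation}\label{volt}
f(x,q)=e^{iqx}-\int_x^\infty K_{\lambda(q)}(x-y)(\mathsf Qf)(y,q)\,dy .
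\end{equation}
Define $g(x,\bar q)\sim e^{i\bar qx}$ in the same way from $x=-\infty$. These functions are holomorphic in $\Omega_+$ and $\Omega_-$, respectively, and continuous up to the boundary. We often omit $x$. For $\lambda(q)\ne\pm2$, put
\[
a(q)=[f(q),g(\bar q)]/\lambda'(q).
\]
This agrees with \eqref{bdef} on $\sH$. For $q\in\Omega_+$, we have $e^{-iqx}f(q)\to a(q)$ as $x\to-\infty$ and $e^{-i\bar qx}g(\bar q)\to\overline{a(q)}$ as $x\to+\infty$.

For roots $q\in\Omega_+$, $p\in\Omega_0$, $r\in\Omega_-$ of the same number, define
\begin{equation}\label{psi}
\psi(q)=f(q),\qquad \psi(p)=\frac{\overline{\mathcal W(f(\bar r),g(\bar q))}}{(q-r)\,a(q)},\qquad \psi(r)=\frac{g(r)}{a^\dagger(r)} .
\end{equation}
Then $\psi$ is meromorphic in each of the three regions and $L\psi(z)=\lambda(z)\psi(z)$. The function
\[
m(x,z):=e^{-izx}\psi(x,z)
\]
is bounded in $x$ and tends to $1$ as $x\to+\infty$. (It is the entry $n_3(k)$ of \cite{CLsol}, with $z=k+k^{-1}$.) Evaluating the form at $x=\pm\infty$, we find for roots $z,z'$ of the same $\lambda$ that
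\begin{equation}\label{dual}
[\psi(z),\psi(\bar z')]=\lambda'(z)\,\delta_{zz'} .
\end{equation}
By linear algebra, \eqref{dual} implies that
\begin{equation}\label{ker}
\sum_z\psi(x,z)\psi^\dagger(y,z)/\lambda'(z)
\end{equation}
is the eigenfunction with $(\varphi,D\varphi,D^2\varphi)=(0,0,1)$ at $x=y$. In particular, \eqref{ker} is entire in $\lambda$. It also follows that the diagonal value of the kernel of $(L-\lambda)^{-1}$ is
\begin{equation}\label{green}
G(\lambda)=i\sum_{\im z>0}\frac{m(x,z)m^\dagger(x,z)}{\lambda'(z)}=\int_\R\frac{d\mu_x(\lambda_1)}{\lambda_1-\lambda},
\end{equation}
where $\mu_x\ge0$ is the spectral measure of $L$ at the point $x$.

As $p\to\infty$, uniformly in the direction, $m$ has an asymptotic expansion $1+\sum_{k\ge1}m_kp^{-k}$, whose coefficients are those of the formal solution with $m_k(+\infty)=0$; see \cite[Lemma 3.12]{CLmain} and \cite[Section 3.2]{CLsol}. Substitution into the eigenvalue equation gives
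\begin{equation}\label{rec}
Dm_1=2u,\qquad Dm_2=2um_1+iu_x+2v .
\end{equation}
With $w_1=-2\int_x^\infty u$ and $w_2=-2\int_x^\infty v$, these equations and the next one yield $m_1=iw_1$, $m_2=-\frac12w_1^2-u+iw_2$, and $\re m_3=-2v-w_1w_2$. Hence
\begin{equation}\label{recover}
u=\tfrac12m_1^2-\re m_2,\qquad v=-\tfrac12\re(m_3+m_1\bar m_2),\qquad mm^\dagger=1+O(p^{-2}).
\end{equation}

\subsection{Poles and jumps}\label{polesub}

\begin{lemma}\label{polelemma}
All zeros of $a$ in $\Omega_+$ lie in $\mathcal D$. Let $q\in\mathcal D$ be a simple zero, with middle root $p$.
\begin{enumerate}[$(a)$]
\item If $\lambda(q)\in\R$, then $\psi$ is holomorphic at $p$ and $\res_{\bar q}\psi=c\,\psi(q)$ with $ic>0$. Moreover, $\mu_x(\{\lambda(q)\})=ic\,|\psi(x,q)|^2$.
\item If $\lambda(q)\notin\R$, then $\res_p\psi=c\,\psi(q)$ and $\res_{\bar q}\psi=-\bar c\,\psi(\bar p)$ with $c\ne0$.
\end{enumerate}
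\end{lemma}
\begin{proof}
If $a(q)=0$, then $f(q)=o(e^{iqx})$ as $x\to-\infty$. If also $\im\lambda(q)<0$, the other two roots lie in $\C_-$. Then $f(q)\in L^2$, which contradicts self-adjointness.

In case $(a)$ the roots are $q$, $p\in\R$, and $\bar q$. Thus $f(q)=\zeta e^{ipx}+o(1)$ as $x\to-\infty$ for some $\zeta$, and $0=[f(q),f(q)]=\lambda'(p)|\zeta|^2$. So $f(q)$ is a multiple of $g(\bar q)$. Hence the numerator of $\psi(p)$ in \eqref{psi} vanishes, and $\res_{\bar q}\psi=c\psi(q)$ with $c\neq0$. By \eqref{green}, the mass of $\mu_x$ at $\lambda(q)$ is $-i\bar c|\psi(x,q)|^2$. It is nonnegative, so $-i\bar c=ic>0$.

In case $(b)$, $\res_p\psi$ is an eigenfunction that is $o(e^{ipx})$ as $x\to+\infty$. It therefore equals $c\psi(q)$ for some $c$. The third root $r$ has $a(\bar r)\neq0$, so the only singular factors in \eqref{ker} are $\psi(p)$ and $\psi^\dagger(q)$. Their residues must cancel, which gives $\res_q\psi^\dagger=-c\psi^\dagger(p)$. The left side is a nonzero multiple of $\overline{g(\bar q)}$, so $c\ne0$.
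\end{proof}

We write $\Delta X$ for the jump of a function $X$ across a curve.

\begin{lemma}\label{jumplemma}
Suppose $b=0$ on $\sH_R$ and $a\ne0$ on $\sH$. Then $m$ has no jump on $\sH_R$, $m^\dagger$ has no jump on $\sH_L$, and, with $\rho(p)=|b(p)/a(p^*)|$,
\[
|\Delta m(p)|=\rho(p)|m(p^*)|,\qquad |\Delta m^\dagger(p^*)|=\rho(p)|m^\dagger(p)|,\qquad p\in\sH_L .
\]
\end{lemma}
\begin{proof}
For $p\in\sH$, the limit of $\psi$ from $\Omega_+$ is $f(p)$. The limit from $\Omega_0$ is given by \eqref{psi} with $q=p^*$. Letting $x\to+\infty$, we see that it has the form $f(p)-\zeta f(p^*)$. By \eqref{dual} it is orthogonal to $g(\overline{p^*})$ with respect to $[\cdot,\cdot]$, so $\zeta=b(p)/a(p^*)$. This proves the claims about $m$. Those about $m^\dagger$ follow by comparing the coefficients of $f(x,p)$ and $f(x,p^*)$ in the two boundary values of \eqref{ker}, since $|\lambda'(p)|=|\lambda'(p^*)|$.
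\end{proof}

\subsection{A sum rule}
For $\lambda\in(-2,2)\setminus\{0\}$, label the three real roots so that $|\xi_2|<1<|\xi_1|<|\xi_3|$. Let
\[
f_j=\frac{f(\xi_j)}{|\lambda'(\xi_j)|^{1/2}},\qquad g_j=\frac{g(\xi_j)}{|\lambda'(\xi_j)|^{1/2}},\qquad h_j^\pm=\frac{\psi(\xi_j\pm i0)}{|\lambda'(\xi_j)|^{1/2}} .
\]
Define the matrix $s(\lambda)$ by $f_j=\sum_ls_{lj}g_l$. Both bases have Gram matrix $\mathsf J=\diag(1,-1,1)$ with respect to $[\cdot,\cdot]$. Therefore
\begin{equation}\label{unit}
s\,\mathsf J\,\bar s^{\,T}=\mathsf J,\qquad g_1=\bar s_{11}f_1-\bar s_{12}f_2+\bar s_{13}f_3,\qquad g_2=-\bar s_{21}f_1+\bar s_{22}f_2-\bar s_{23}f_3 .
\end{equation}
Also $s_{11}=a(\xi_1)$ and $s_{22}=a(\xi_2)$. By boundary uniqueness, $s_{11}\ne0$ almost everywhere. Put $\alpha=s_{13}/s_{11}$, $\beta=s_{23}/s_{22}$, and $\gamma=s_{21}/s_{22}$. The $(2,2)$ and $(1,2)$ entries of the first identity in \eqref{unit} read
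\begin{equation}\label{unit2}
|\beta|^2+|\gamma|^2+|s_{22}|^{-2}=1,\qquad \alpha\bar\beta-s_{12}/s_{11}=-\bar\gamma .
\end{equation}

\begin{lemma}\label{denslemma}
For almost every $\lambda\in(-2,2)$,
\begin{gather}
(h_1^+,h_2^+,h_3^+)=(f_1,\,f_2,\,f_3-\alpha f_1),\qquad (h_1^-,h_2^-,h_3^-)=\Big(\frac{g_1}{\bar s_{11}},\,\frac{g_2}{\bar s_{22}},\,f_3-\beta f_2\Big),\label{hpm}\\
\Lambda:=\sum_{j=1}^3h_j^+\overline{h_j^-}=|f_1-\gamma f_2|^2+|f_3-\beta f_2|^2+|f_2/s_{22}|^2 .\label{Lam}
\end{gather}
\end{lemma}
\begin{proof}
The formulas for $j=1,2$ are immediate from \eqref{psi}. The limit $\psi(\xi_3+i0)$ is given by \eqref{psi} with $q=\xi_1$ and $r=\xi_2$. Letting $x\to+\infty$ shows that the coefficient of $f_3$ in $h_3^+$ is $1$. By \eqref{dual}, $h_3^+$ is orthogonal to $f_2$ and $g_1$, and this determines the other two coefficients. For $h_3^-$, exchange the indices $1$ and $2$. Now \eqref{unit} gives
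\[
\Lambda=|f_1|^2+|f_2|^2+|f_3|^2-2\re(\beta f_2\bar f_3)-\gamma f_2\bar f_1+(\alpha\bar\beta-s_{12}/s_{11})f_1\bar f_2,
\]
and \eqref{Lam} follows from \eqref{unit2}.
\end{proof}

\begin{lemma}[Sum rule]\label{sumlemma}
Let $q_j$, $j\in\sS$, be finitely many simple zeros of $a$ with $\lambda(q_j)\in\R$. Let $c_j$ be their constants from Lemma \ref{polelemma}, and let $\Gamma_j=ic_je^{-2x\im q_j}>0$. Then, for every $x$,
\[
\int_{-2}^2\Lambda\,d\lambda-4+\int_{|p|>2}(|m|^2-1)\,dp+2\pi\sum_{j\in\sS}\Gamma_j|m(q_j)|^2\le0 .
\]
\end{lemma}
\begin{proof}
By \eqref{green}, the density $(G(\lambda+i0)-G(\lambda-i0))/2\pi i$ of $\mu_x$ equals $\Lambda/2\pi$ for $|\lambda|<2$. For $|\lambda|>2$ it equals $|m(p)|^2/(2\pi\lambda'(p))$, where $p$ is the real root. The mass at $\lambda(q_j)$ is $\Gamma_j|m(q_j)|^2$. For $u=v=0$ the measure is the image $\mu^{\rm free}$ of $dp/2\pi$ under $\lambda(\cdot)$. By \eqref{green} and \eqref{recover}, $G(-iy)-G^{\rm free}(-iy)=O(y^{-4/3})$ as $y\to+\infty$. Taking imaginary parts and multiplying by $y$, we get
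\[
\int_\R\frac{y^2}{\lambda^2+y^2}\,d(\mu_x-\mu^{\rm free})(\lambda)\to0 .
\]
Discard the singular part of $\mu_x$ other than the listed masses, which is nonnegative. Dominated convergence applies to the rest because $|m|^2-1=O(p^{-2})$.
\end{proof}

\subsection{Time evolution}\label{timesub}
Let $(u,v)$ be a Schwartz class solution. The functions $e^{ip^2t}f$, $e^{ip^2t}g$, and $e^{ip^2t}\psi$ solve $\varphi_t=i(D^2-4u)\varphi$; see \cite[Section 3.4]{CLsol}. Indeed, the difference of the two sides is again an eigenfunction of the same type, with normalization $0$ instead of $1$. Consequently, $a$ and the moduli $|s_{lj}|$ do not depend on $t$, and $b(p,t)=e^{4t\re p\,\im p}\,b(p,0)$. For each triple $(\sq_l,\sfp_l,\mathsf c_l)$ that arises from Lemma \ref{polelemma} at $t=0$, we have at all times
\begin{equation}\label{rescond}
\res_{\sfp_l}m=E_l\,m(\sq_l),
\end{equation}
with $E_l$ as in \eqref{tau}.

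\subsection{Data near a multi-soliton}
We now assume \eqref{close}, and we may take $\sigma<1$. From here to the end of Section \ref{stabsec}, constants depend only on $(U,V)$ and $\sigma$, and $\delta_0$ is small. A superscript $0$ refers to $(U,V)$. By Lemma \ref{mslemma}, $b^0=0$, the matrix $s^0$ is diagonal and unitary, and $a^0$ is a rational function with $a^0(\infty)=1$. It has no poles in $\overline{\Omega_+}$, and its zeros there are the simple zeros $q_j^0$.

The distance to the edges $\lambda=\pm2$ is measured by
\[
\kappa=\min\big(1,|\lambda^2-4|^{1/2}\big),\qquad \lambda(p)^2-4=(p^2-1)^2(p^2-4).
\]
Fix $\theta$ with $\frac12<\theta<\frac1{2-\sigma}$ and put $h=\delta^\theta$. As $\delta\to0$,
\begin{equation}\label{hprop}
\delta h^{\sigma-2}\to0,\qquad h\log(1/h)\lesssim\delta^{1/2}.
\end{equation}

\begin{lemma}\label{pertlemma}
At $t=0$, the following hold for $a$ on $\overline{\Omega_+}$ and for $s$ on $(-2,2)$.
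\begin{enumerate}[$(a)$]
\item $|a|,|s|\lesssim\kappa^{-1}\exp(C\delta\kappa^{\sigma-1})$.
\item $|a-a^0|,|s-s^0|\lesssim\delta\kappa^{\sigma-2}$ where $\kappa\ge h$.
\item Where $\kappa\ge h$, the zeros of $a$ are simple zeros $q_1,\dots,q_n\in\mathcal D$ with $|q_j-q_j^0|\lesssim\delta$.
\item $|a|\gtrsim1$ and $|b(p)|\lesssim\delta\langle p\rangle^{-4}$ on $\sH$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose first that $\kappa<1$. The function $-iD^kK_\lambda(x)$ is the second divided difference of $z^ke^{izx}$ at the three roots. Two roots are at distance $\asymp\kappa$, and the third is at distance $\asymp1$ from them. Hence, for $0\le x\le y$ and $k\le2$,
\[
|e^{-iq(x-y)}(D^kK_{\lambda(q)})(x-y)|\lesssim\min(\langle y\rangle,\kappa^{-1})\le\min(\langle y\rangle,\langle y\rangle^\sigma\kappa^{\sigma-1}).
\]
In \eqref{volt}, use the bound $\langle y\rangle$ for the contribution of $(U,V)$ and the bound $\langle y\rangle^\sigma\kappa^{\sigma-1}$ for that of the perturbation. Gronwall's inequality shows that, at $x=0$ and for $k\le2$,
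\[
|D^kf|\lesssim e^{C\delta\kappa^{\sigma-1}},\qquad |D^k(f-f^0)|\lesssim\delta\kappa^{\sigma-1}e^{C\delta\kappa^{\sigma-1}} .
\]
The same holds for $g$. We evaluate $[f,g]$ at $x=0$ and use that $|\lambda'|\gtrsim\kappa$ at all roots. This gives $(a)$ and $(b)$ for $\kappa<1$.

If $\kappa=1$, the roots are at mutual distance $\asymp\langle q\rangle$. Put $\mathbf m=e^{-iqx}(f,\langle q\rangle^{-1}Df)^T$. Then \eqref{volt} takes the form
\[
\mathbf m(x)=\mathbf m(\infty)+\int_0^\infty\mathbf k(y)\,(\mathbf q\mathbf m)(x+y)\,dy,\qquad \mathbf q=(6v-3iu_x,\ 6\langle q\rangle u),\qquad|\mathbf k|\lesssim\langle q\rangle^{-2}.
\]
Differentiating in $x$ and using Gronwall's inequality, we get $|\partial_x^k\mathbf m|\lesssim1$ and $|\partial_x^k(\mathbf m-\mathbf m^0)|\lesssim\delta$ for $k\le3$. Letting $x\to-\infty$ in \eqref{volt} gives
\[
a(q)=1-\frac{i}{\lambda'(q)}\int_\R\mathbf q\mathbf m\,dy,\qquad b(p)=-\frac{i}{\lambda'(p^*)}\int_\R e^{2iy\re p}\,\mathbf q\mathbf m\,dy,
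\]
and similar formulas for $s$. This completes $(a)$ and $(b)$. Three integrations by parts in $b=b-b^0$ give the bound on $b$. Part $(c)$ and the lower bound in $(d)$ follow from $(b)$, \eqref{hprop}, Rouch\'e's theorem, and Lemma \ref{polelemma}.
\end{proof}

We have no information about the zeros of $a$ with $\kappa<h$, and we will need none.

\section{Stability}\label{stabsec}

Let $(u,v)$ be as in Theorem \ref{stabth}. The zeros $q_j$ of Lemma \ref{pertlemma} and their constants $c_j$ at $t=0$ define a multi-soliton $(u^\sharp,v^\sharp)$. Let $m^\sharp(x,t,p)$ be its rational eigenfunction from Lemma \ref{mslemma}. Both $m$ and $m^\sharp$ satisfy \eqref{rescond}.

Let $\sS$ and $\sB$ be the sets of indices $j$ of solitons and of breathers, and let $E_j$ belong to the triple that begins with $q_j$. For $X=m$ and $X=m^\sharp$, the residue conditions in $\C_+$ are
\begin{equation}\label{resup}
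\begin{aligned}
&\res_{q_j}X^\dagger=i\Gamma_j\overline{X(q_j)},\qquad \Gamma_j=iE_j>0, && j\in\sS,\\
&\res_{p_j}X=E_jX(q_j),\qquad \res_{q_j}X^\dagger=-E_jX^\dagger(p_j), && j\in\sB .
\end{aligned}
\end{equation}
The points $q_j,p_j$ stay at distance $\gtrsim1$ from each other and from $\sH\cup[-2,2]$. However, $\im p_j$ may be arbitrarily small, and the $E_j$ may have any size. By Section \ref{timesub}, for all $t\ge0$, Lemma \ref{jumplemma} applies with
\begin{equation}\label{rhobound}
\rho(p)\lesssim\delta\langle p\rangle^{-4},
\end{equation}
and the bounds of Lemma \ref{pertlemma} on $a$ and on the moduli $|s_{lj}|$ persist.

\subsection{A multiplier}

\begin{lemma}\label{chilemma}
There is a holomorphic function $\chi$ on $\C_+$, independent of $x$ and $t$, with the following properties.
\begin{enumerate}[$(a)$]
\item For each $(x,t)$, $\chi m$ and $\chi m^\dagger$ are bounded near $[-2,2]$.
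\item Almost everywhere, $|\chi|\le1$ on $\R$ and $\sum_j|\chi(\xi_j)|^2(|h_j^+|^2+|h_j^-|^2)\le2\Lambda$ on $(-2,2)$.
\item $\chi$ is holomorphic at $\infty$, and $|\chi(p)-1|\lesssim\delta^{1/2}\langle p\rangle^{-1}$ at any fixed distance from $[-2,2]$. Moreover, $|\chi|\asymp1$ on $\sH$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Step 1: local denominators.} For $e\in\{\pm1,\pm2\}$, let $\mathcal U_e=\{p\in\C_+:|p-e|<2h\}$. On $\mathcal U_e$ define
\[
\phi_e(p)=\frac{a(p)}{a^0(p)}\quad(e=\pm1),\qquad \phi_e(p)=\frac{a(q)\,a^\dagger(r)}{a^0(q)\,a^{0\dagger}(r)}\quad(e=\pm2),
\]
where $q\in\Omega_+$ and $r\in\Omega_-$ are the other roots of $\lambda(p)$. We have $\kappa\asymp|p-e|$ in the first case and $|q-r|\asymp\kappa\asymp|p-e|^{1/2}$ in the second. For fixed $(x,t)$, the Jost solutions are bounded near the edges, so $a=O(\kappa^{-1})$. By \eqref{psi}, $(p-e)\phi_em$ and $(p-e)\phi_em^\dagger$ are therefore bounded on $\mathcal U_e$.

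Every $p$ with $\kappa<h$ lies within distance $h$ of one of the four points $e$. So Lemma \ref{pertlemma}$(b)$ and \eqref{hprop} give $|\phi_e-1|\le\frac12$ for $h\le|p-e|\le2h$.

\emph{Step 2: extension to $\C_+$.} Let $\varpi_e$ be smooth, equal to $0$ for $|p-e|\le h$ and to $1$ for $|p-e|\ge\frac32h$, with $|\nabla\varpi_e|\lesssim1/h$. Put
\[
F_e(p)=\frac1\pi\iint_{\C_+}\frac{\log\phi_e(w)\,\bar\partial\varpi_e(w)}{p-w}\,d^2w .
\]
Then $F_e$ is continuous on $\C$, holomorphic in $\C_-$, and $|F_e|\lesssim h/(h+|p-e|)$. Define $\tilde\phi_e=\phi_e\exp(-\varpi_e\log\phi_e+F_e-F_e^\dagger)$ on $\mathcal U_e$ and $\tilde\phi_e=\exp(F_e-F_e^\dagger)$ on the rest of $\C_+$. This function is holomorphic in $\C_+$. It satisfies $|\tilde\phi_e|\asymp|\phi_e|$ on $\mathcal U_e$ and $|\tilde\phi_e|=1$ on $\R\setminus(e-2h,e+2h)$. Let $\tilde\phi=\prod_e\tilde\phi_e$.

\emph{Step 3: an outer factor.} For a large constant $K$, define $\omega_1=0$ outside $[-2,2]$, and on $[-2,2]$ let
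\[
\omega_1=K\big(\log(1/\kappa)+\delta\kappa^{\sigma-1}\big)\ \text{ if }\kappa<h,\qquad \omega_1=K\delta^2\kappa^{2\sigma-4}\ \text{ if }\kappa\ge h .
\]
Put $\omega=\omega_1+\log^+|\tilde\phi|$ on $\R$. By Lemma \ref{pertlemma}$(a)$ and \eqref{hprop},
\[
\int_\R\omega\,dp\lesssim h\log(1/h)+\delta h^\sigma+\delta^2h^{2\sigma-3}\lesssim\delta^{1/2}.
\]
Define
\[
\chi(p)=\tilde\phi(p)\prod_e\frac{p-e}{p-e+ih}\ \exp\Big(\frac1{\pi i}\int_\R\frac{\omega(y)\,dy}{p-y}\Big).
\]
The last factor has modulus at most $1$ in $\C_+$, and modulus $e^{-\omega}$ on $\R$. Property $(a)$ follows from Step 1, since $m$ and $m^\dagger$ are bounded near $[-2,2]$ outside the sets $\mathcal U_e$. Property $(c)$ follows from the bounds on $F_e$ and $\int\omega$. For the claim on $\sH$ we also use that $\omega\lesssim\delta^2$ near the endpoints $\pm\sqrt3$ of $\sH$.

\emph{Step 4: proof of $(b)$.} On $\R$ we have $|\chi|\le\min(1,|\tilde\phi|)\,e^{-\omega_1}$. Suppose $\kappa\ge h$ and put $\eta=\delta\kappa^{\sigma-2}$. The off-diagonal entries of $s$ are $O(\eta)$ and the diagonal ones have modulus $\asymp1$. By \eqref{Lam}, $|f_j|^2\lesssim\Lambda$. By \eqref{unit} and \eqref{hpm}, $|h_j^+-h_j^-|^2\lesssim\eta^2\Lambda$. Hence
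\[
\sum_j(|h_j^+|^2+|h_j^-|^2)=2\Lambda+\sum_j|h_j^+-h_j^-|^2\le2(1+C\eta^2)\Lambda,
\]
and the factor $e^{-2\omega_1}=e^{-2K\eta^2}$ compensates for $1+C\eta^2$.

Suppose $\kappa<h$, and let $\Sigma=\max|s_{lj}|\ge1$. By \eqref{unit2} and \eqref{Lam}, $|f_j|\lesssim\Sigma\Lambda^{1/2}$. By \eqref{unit} and \eqref{hpm}, the six quantities
\[
h_1^+,\quad s_{11}h_1^-,\quad h_2^+,\quad h_2^-,\quad s_{11}h_3^+,\quad h_3^-
\]
are $O(\Sigma^2\Lambda^{1/2})$. Moreover, $|\tilde\phi(\xi_1)|\lesssim|s_{11}|$ and $|\tilde\phi(\xi_3)|\lesssim\Sigma|s_{11}|$. Thus $|\chi(\xi_j)h_j^\pm|\lesssim e^{-\omega_1}\Sigma^3\Lambda^{1/2}$ for all $j$. By Lemma \ref{pertlemma}$(a)$, this implies $(b)$ if $K$ is large enough.
\end{proof}

\subsection{A Cauchy estimate}
Let $\mathsf P$ be one of the sets $\{q_j\}_{j=1}^n$ and $\{p_j\}_{j\in\sB}$, and let $\mathcal B$ be its Blaschke product for $\C_+$. Let $X$ be meromorphic in $\C_+\setminus\sH$ with at most simple poles in $\mathsf P$, bounded away from these poles, and $O(1/p)$ at infinity. Cauchy's formula for $\mathcal BX$ and the Cauchy--Schwarz inequality give
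\begin{equation}\label{cauchy}
|\mathcal B(z)X(z)|\le\frac{\|X\|_2}{(\im z)^{1/2}}+\int_{\sH}\frac{|\Delta X(w)|}{|w-z|}\,|dw| .
\end{equation}
At a point $z\in\mathsf P$ we have $|\mathcal B'(z)|\gtrsim1/\im z$, so
\begin{equation}\label{resbound}
|\res_zX|\lesssim(\im z)^{1/2}\big(\|X\|_2+\|\Delta X\|_{L^1(\sH)}\big).
\end{equation}

We first apply this to $m^\sharp-1$ and $m^{\sharp\dagger}-1$. It shows that all residues of $m^\sharp$ are $O(\|m^\sharp-1\|_2)$. By the identity \eqref{mssum} of Lemma \ref{mslemma},
\[
\|m^\sharp-1\|_2^2+2\pi\sum_{\sS}\Gamma_j|m^\sharp(q_j)|^2=-2\re\int_\R(m^\sharp-1)\,dp\lesssim\|m^\sharp-1\|_2 .
\]
Hence, uniformly in $(x,t)$,
\begin{equation}\label{msbound}
\|m^\sharp-1\|_2+\sum_{\sS}\Gamma_j|m^\sharp(q_j)|^2\lesssim1 .
\end{equation}
In particular, $m^\sharp$ and $m^{\sharp\dagger}$ are uniformly bounded on $\sH$ and near $\infty$.

\subsection{The main inequality}
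Fix $(x,t)$ with $0\le t<T$. In $\C_+$, let $A=\chi m$ and $B=\chi m^\dagger$, and put
\[
Z^2=\|A-m^\sharp\|_2^2+\|B-m^{\sharp\dagger}\|_2^2+4\pi\sum_{\sS}\Gamma_j|m(q_j)-m^\sharp(q_j)|^2,
\]
\[
J=\|\Delta A\|_{L^1(\sH)}+\|\Delta B\|_{L^1(\sH)}.
\]
By Lemmas \ref{polelemma}, \ref{jumplemma}, \ref{pertlemma}, and \ref{chilemma}, these numbers are finite, and \eqref{cauchy} applies to $A-1$ with $\mathsf P=\{p_j\}_{j\in\sB}$ and to $B-1$ with $\mathsf P=\{q_j\}$.

\begin{lemma}\label{mainlemma}
We have $Z\lesssim\delta^{1/4}$ and $J\lesssim\delta$. Moreover, $|m(p^*)|+|m^\dagger(p)|\lesssim1+(\im p)^{-1/2}$ for $p\in\sH_L$.
\end{lemma}
\begin{proof}
Let $Y=1+Z+J$. By \eqref{msbound}, $\|A-1\|_2+\|B-1\|_2\lesssim Y$. The function $A$ jumps only on $\sH_L$, the function $B$ jumps only on $\sH_R$, and these curves are at distance $2\sqrt3$ from each other. So \eqref{cauchy} gives
\begin{equation}\label{onH}
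|m(p^*)|+|m^\dagger(p)|\lesssim\big(1+(\im p)^{-1/2}\big)Y,\qquad p\in\sH_L .
\end{equation}
By Lemma \ref{jumplemma} and \eqref{rhobound}, it follows that $J\lesssim\delta Y$. Hence $Y\lesssim1+Z$.

For $j\in\sB$ and $X\in\{m,m^\sharp\}$, \eqref{resup}, \eqref{cauchy}, and \eqref{resbound} give
\begin{equation}\label{brbound}
|E_jX(q_j)|\lesssim(\im p_j)^{1/2}Y,\qquad |X^\dagger(p_j)|\lesssim(\im p_j)^{-1/2}Y .
\end{equation}
For $j\in\sS$ we have $\Gamma_j^{1/2}|X(q_j)|\lesssim Y$.

We now expand $Z^2$. On $\R$ we have $\overline{m^\sharp}=m^{\sharp\dagger}$, so
\begin{align*}
Z^2={}&\Big[\int_\R(|A|^2+|B|^2-2)\,dp+4\pi\sum_\sS\Gamma_j|m(q_j)|^2\Big]\\
&+2\Big[\int_\R(|m^\sharp|^2-1)\,dp+2\pi\sum_\sS\Gamma_j|m^\sharp(q_j)|^2\Big]\\
&-2\re I-8\pi\sum_\sS\Gamma_j\re\big(m(q_j)\overline{m^\sharp(q_j)}\big),
\end{align*}
where $I=\int_\R(Am^{\sharp\dagger}+Bm^\sharp-2)\,dp$. The second bracket vanishes by \eqref{mssum}. The first bracket is nonpositive. Indeed, Lemma \ref{chilemma}$(b)$ gives $\int_{-2}^2(|A|^2+|B|^2)\,dp\le2\int_{-2}^2\Lambda\,d\lambda$ and $|A|,|B|\le|m|$ for $|p|>2$, so Lemma \ref{sumlemma} applies.

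We compute $I$ by closing the contour in $\C_+$. Write $\chi=1+\chi_1/p+O(p^{-2})$. Using \eqref{resup}, we obtain
\begin{align*}
I={}&-2\pi i\,(\re m_1+\re m_1^\sharp+\chi_1)-4\pi\sum_\sS\chi(q_j)\Gamma_j\re\big(m(q_j)\overline{m^\sharp(q_j)}\big)\\
&+2\pi i\sum_\sB\big(\chi(p_j)-\chi(q_j)\big)E_j\big(m(q_j)m^{\sharp\dagger}(p_j)+m^\sharp(q_j)m^\dagger(p_j)\big)+O(J),
\end{align*}
where $O(J)$ accounts for the jumps on $\sH$. By Lemma \ref{chilemma}$(c)$, the numbers $\chi_1$, $\chi(q_j)-1$, and $\chi(p_j)-1$ are $O(\delta^{1/2})$. In the sum over $\sB$, the powers of $\im p_j$ from \eqref{brbound} cancel. Therefore
\[
\re I=-4\pi\sum_\sS\Gamma_j\re\big(m(q_j)\overline{m^\sharp(q_j)}\big)+O(\delta^{1/2}Y^2).
\]
It follows that $Z^2\lesssim\delta^{1/2}Y^2\lesssim\delta^{1/2}(1+Z^2)$. Thus $Z\lesssim\delta^{1/4}$ and $Y\lesssim1$. The other claims follow from $J\lesssim\delta Y$ and \eqref{onH}.
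\end{proof}

\subsection{Proof of Theorem \ref{stabth}}
Fix $R$ so that $[-3,3]$ and all $q_j,p_j$ lie in $|p|<R/2$. Let $X=m-m^\sharp$ and $\mathcal A=\{R\le|p|\le2R\}$. In $\C_+$,
\[
X=\chi^{-1}(A-m^\sharp)+(\chi^{-1}-1)m^\sharp,\qquad X^\dagger=\chi^{-1}(B-m^{\sharp\dagger})+(\chi^{-1}-1)m^{\sharp\dagger}.
\]
We apply \eqref{cauchy} to $A-m^\sharp$ and $B-m^{\sharp\dagger}$ and integrate over $\mathcal A\cap\C_+$. This gives
\[
\iint_{\mathcal A}|X|\,d^2p\lesssim Z+J+\delta^{1/2}\lesssim\delta^{1/4}.
\]
For $|p|\ge R$, $X$ is holomorphic except on $\sH_L$ and on the complex conjugate of $\sH_R$. On these curves $|\Delta X|\lesssim\delta|p|^{-4}$, by Lemma \ref{jumplemma}, \eqref{rhobound}, and Lemma \ref{mainlemma}.

Let $\varpi$ be smooth, equal to $0$ for $|p|\le R$ and to $1$ for $|p|\ge2R$. The Cauchy--Pompeiu formula gives
\[
\varpi X(p)=\frac1\pi\iint_{\mathcal A}\frac{X\,\bar\partial\varpi(w)}{p-w}\,d^2w+\frac1{2\pi i}\int\frac{\varpi\,\Delta X(w)}{w-p}\,dw .
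\]
Expanding as $p\to i\infty$, we obtain for $k=1,2,3$
\[
|m_k-m_k^\sharp|\lesssim\delta^{1/4}+\delta\int_R^\infty y^{k-5}\,dy\lesssim\delta^{1/4}.
\]
The coefficients $m_k^\sharp$ are uniformly bounded. The formulas \eqref{recover} hold for both $(u,v)$ and $(u^\sharp,v^\sharp)$, and the theorem follows. \qed

\subsection{Proof of Corollary \ref{onecor}}
Here $n=1$; write $q=q_1$ and $p=p_1$. If $\lambda(q)\in\R$, then $(u^\sharp,v^\sharp)=S_{c'}(x-2c't-x_1)$ with $c'=-\re q=c+O(\delta)$.

Otherwise $0<\im p\lesssim\delta$, and $\tau$ is given by \eqref{breather} with $H\gtrsim1/\delta$. With $z=H^{1/2}\se$,
\[
\tau=(1+|z|^2)\Big(1+2H^{-1/2}\frac{\re z}{1+|z|^2}\Big),\qquad |z|=e^{-\im(q-p)\,(x-2c't-x_1)},
\]
where $x_1\in\R$ and $c'=-\im(q^2-p^2)/(2\im(q-p))=c+O(\delta)$. All derivatives of $\re z/(1+|z|^2)$ are $O(\min(|z|,|z|^{-1}))$, and $\im(q-p)=\sqrt{3(c^2-1)}+O(\delta)$.

In both cases, $(u^\sharp,v^\sharp)=S_c(x-2c't-x_1)+O(\delta^{1/2})$ uniformly on $\R^2$. At $t=0$, \eqref{close} and Theorem \ref{stabth} give $S_c(\cdot-x_1)-S_c=O(\delta^{1/4})$. Hence $|x_1|\lesssim\delta^{1/4}$, and the corollary follows. \qed

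\begin{remark}
The last display also shows that breathers with $x_1=0$ converge at $t=0$ to $S_c$ in $\mathcal S$ as $q\to q^0$. A breather is periodic in time in a moving frame and is not a solitary wave. So it does not converge to one as $t\to\infty$.
\end{remark}

\section{Instability}\label{instsec}

We prove Theorem \ref{instth} by adding to $(U,V)$ two breathers that almost cancel at $t=0$. We use the notation of \eqref{hirota}.

\subsection{Choice of parameters}
Fix $P=\xi+i\eta\in\sH_R$ with $\eta\ge1$ and $3\eta^2\ge K$. The new parameters are $q_1=P^*+i\epsilon$ and $q_2=q_1^*$. They lie in $\mathcal D$, and their middle roots are
\[
p_1=P+i\epsilon e^{-2i\varphi}+O(\epsilon^2),\qquad p_2=p_1^*,\qquad \varphi=\arg\lambda'(P)\in(0,\pi/2).
\]
Hence $\beta:=\im(q_1-p_1)\asymp\epsilon$ and $|p_1-q_2|=|p_2-q_1|\asymp\epsilon$. We denote the four new triples by $1,2,\bar1,\bar2$. Then
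\[
\sA_{12}=\sA_{\bar1\bar2}=\frac{4\re q_1\,\re p_1}{|p_1-q_2|^2}=:-\nu^{-2},\qquad\nu\asymp\epsilon .
\]
All other $\sA_{lk}$ are bounded as $\epsilon\to0$. Since $q_1-p_2$ and $q_2-p_1$ are $O(\epsilon)$,
\begin{equation}\label{cancel}
\sA_{1l}\sA_{2l}=1+O(\epsilon)\quad(l\ne1,2),\qquad \sA_{\bar1l}\sA_{\bar2l}=1+O(\epsilon)\quad(l\ne\bar1,\bar2).
\end{equation}
Let $w=q_1^2-p_1^2=-4i\xi\eta+O(\epsilon)$. Choose the constants $c_1,c_2$ so that $\se_j=\nu z_j$, where
\[
z_1=e^{i(q_1-p_1)x+iwt},\qquad z_2=-e^{i(q_2-p_2)x+i\bar wt}.
\]
Then $\se_{\bar\jmath}=\nu\bar z_j$, and $y:=\sA_{12}\se_1\se_2=e^{-2\beta x+2it\re w}$. Let $(u^\epsilon,v^\epsilon)$ be the resulting multi-soliton. It is global and has no growing modes by Lemma \ref{mslemma}.

\subsection{Proof of (\ref{inst1})}
Let $\tau_0=\sum_{J_0}\se_{J_0}$ be the determinant of $(U,V)$. By \eqref{hirota}, $\tau/(\tau_0|1+y|^2)$ is a finite sum of terms
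\[
\text{const}\cdot\frac{\se_{J_0}}{\tau_0}\cdot\frac{Y_1}{1+y}\cdot\overline{\Big(\frac{Y_2}{1+y}\Big)},\qquad Y_1,Y_2\in\{1,y,z_1,z_2\}.
\]
If $Y_1,Y_2\in\{1,y\}$, the constant is $1+O(\epsilon)$ by \eqref{cancel}, and these terms add up to $1$ when their constants are replaced by $1$. In every other term the constant is $O(\nu)$. Thus
\[
\tau=\tau_0\,|1+y|^2\,(1+\mathcal R),
\]
where $\mathcal R$ is a sum of terms of the above form with constants $O(\epsilon)$.

At $t=0$ we have $y=e^{-2\beta x}$ and $|z_j|=e^{-\beta x}$. There, all three factors and all their derivatives are bounded uniformly in $\epsilon$, and any derivative that contains at least one $\partial_x$ is $O(e^{-\beta|x|})$. For $\se_{J_0}/\tau_0$ this holds because the ratio tends exponentially to $0$ or $1$ as $x\to\pm\infty$. Therefore
\[
\partial_x^k\partial_t^j\log(1+\mathcal R)=O(\epsilon e^{-\beta|x|}),\qquad k\ge1,\ j\le1 .
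\]
Since $\re w=O(\epsilon)$, the derivatives of $\log|1+y|^2$ of order at least two are $O(\epsilon^2e^{-2\beta|x|})$. This proves \eqref{inst1}.

\subsection{Proof of (\ref{inst2})}
We have $|\se_1|=\nu e^{-\beta(x-\mathsf vt)}$ and $|\se_2|=\nu e^{-\beta(x+\mathsf vt)}$, where $\mathsf v=-\im w/\beta\to+\infty$ as $\epsilon\to0$. Fix $\epsilon$ so small that $\mathsf v$ exceeds the velocities of all components of $(U,V)$. Let $t\to\infty$ with $x-\mathsf vt$ bounded. Then every $\se_l$ other than $\se_1$ and $\se_{\bar1}$ tends to zero. So $\tau-\tau_1\to0$, together with all derivatives, where
\[
\tau_1=1+2\re\se_1+H|\se_1|^2,\qquad H=4+3\eta^{-2}+O(\epsilon).
\]
Over an $x$-interval of length about $\pi/\xi$, the phase of $\se_1$ makes a full turn, while its modulus changes by a factor $1+O(\epsilon)$. Thus for each $t$ there is an $x$, with $x-\mathsf vt$ bounded in $t$, at which $H^{1/2}\se_1=-1+O(\epsilon)$. At this point, up to errors $O(\epsilon)$, we have $\tau_1=2-2H^{-1/2}$, $\partial_x\tau_1=0$, and $\partial_x^2\tau_1=8\xi^2H^{-1/2}$. Hence
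\[
\tfrac12\partial_x^2\log\tau_1=\frac{2\xi^2}{H^{1/2}-1}+O(\epsilon)\ge\frac{6\eta^2}{\sqrt7-1}+O(\epsilon)>3\eta^2\ge K .
\]
This proves \eqref{inst2} and completes the proof of Theorem \ref{instth}. \qed

\appendix

\section{Multi-solitons and their radiating perturbations}

We use the dressing method \cite{ZS1974}. Fix triples $(\sq_l,\sfp_l,\mathsf c_l)$ as in Section \ref{mainsec}. The points $\sq_l,\sfp_l$ are nonreal and all distinct, and $\im(\sq_l-\sfp_l)>0$. Let $\mathcal Cj(p)=\frac1{2\pi i}\int_\R\frac{j(y)\,dy}{y-p}$, and let subscripts $\pm$ denote boundary values from $\C_\pm$.

\subsection{Multi-solitons}
Let $j\in L^2(\R)$ and suppose that $d=\sum_lr_l/(p-\sfp_l)+\mathcal Cj$ satisfies the residue conditions $r_l=E_ld(\sq_l)$. By \eqref{resup}, the residues of $dd^\dagger$ at $q_k$ and $p_k$ cancel for each breather. Hence
\[
\int_\R d_+\overline{d_-}\,dp=-2\pi\sum_{k\in\sS}\Gamma_k|d(q_k)|^2\le0 .
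\]
Since $d_-=d_+-j$, this gives
\begin{equation}\label{van}
\|d_+\|_2\le\|j\|_2 .
\end{equation}
The case $j=0$ shows that $\tau\ne0$. So each $j$ determines a unique $d=d[j]$, and there is a unique function $m^\sharp=1+\sum_lr_l/(p-\sfp_l)$ with $r_l=E_lm^\sharp(\sq_l)$.

\begin{lemma}\label{mslemma}
The determinant $\tau$ is positive, and the multi-soliton $(u,v)$ is a Schwartz class solution on $\R^2$. The function $e^{ipx}m^\sharp$ is an eigenfunction of $L$. It equals $f(p)$ on $\overline{\Omega_+}\cup[-2,2]$, and \eqref{recover} holds for $m^\sharp$. We have $b=0$ on $\sH$, the matrix $s$ is diagonal and unitary, $a(p)=\prod_l\frac{p-\sq_l}{p-\sfp_l}$, and
\begin{equation}\label{mssum}
\int_\R(|m^\sharp|^2-1)\,dp+2\pi\sum_{k\in\sS}\Gamma_k|m^\sharp(q_k)|^2=0 .
\end{equation}
\end{lemma}
\begin{proof}
The residue theorem shows that the left side of \eqref{mssum} equals $-2\pi i\re m_1^\sharp$. The left side is real, so both sides vanish.

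Define $u,v$ by \eqref{rec} with $m=m^\sharp$, and let $\Psi=e^{i(px+p^2t)}m^\sharp$. The residue conditions for $\Psi$ do not involve $x$ or $t$, and $\lambda(\sq_l)=\lambda(\sfp_l)$. So the functions
\[
e^{-i(px+p^2t)}(L-\lambda(p))\Psi,\qquad e^{-i(px+p^2t)}\big(\partial_t-i(D^2-4u)\big)\Psi
\]
satisfy the same residue conditions as $m^\sharp$. They are $O(1/p)$ by \eqref{rec}, so they vanish by \eqref{van}. Their compatibility gives \eqref{sys}. The coefficient of $1/p$ in the second one gives $\partial_tm_1^\sharp=4iv$. Since $\partial_xm_1^\sharp=2iu$ and $m_1^\sharp$ is imaginary, $u$ and $v$ are real.

Let $\mathbf E=\diag(E_l)$ and $\mathbf C=(1/(\sq_l-\sfp_k))$, an invertible Cauchy matrix. The vector of residues is $(I-\mathbf{EC})^{-1}\mathbf E\,(1,\dots,1)^T$, and Jacobi's formula gives $m_1^\sharp=i\partial_x\log\tau$. As $\tau\to1$ at $+\infty$, it follows that $\tau>0$ and that $(u,v)$ is the multi-soliton.

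The matrix $(I-\mathbf{EC})^{-1}\mathbf E$ tends to $0$ as $x\to+\infty$ and to $-\mathbf C^{-1}$ as $x\to-\infty$. The convergence is exponential, holds for all derivatives, and is locally uniform in $t$. Thus $(u,v)$ is of Schwartz class, $m^\sharp\to1$ at $+\infty$, and $m^\sharp\to\prod_l\frac{p-\sq_l}{p-\sfp_l}$ at $-\infty$. The remaining claims follow.
\end{proof}

Cauchy's determinant formula turns \eqref{tau} into Hirota's sum over subsets $J$ of the triples:
\begin{equation}\label{hirota}
\begin{gathered}
\tau=\sum_J\se_J,\qquad \se_J=\prod_{l\in J}\se_l\prod_{l,k\in J,\ l<k}\sA_{lk},\\
\se_l=\frac{E_l}{\sfp_l-\sq_l},\qquad \sA_{lk}=\frac{(\sq_l-\sq_k)(\sfp_l-\sfp_k)}{(\sq_l-\sfp_k)(\sfp_l-\sq_k)} .
\end{gathered}
\end{equation}
The two triples of a breather have complex conjugate $\se_l$. For a single breather,
\begin{equation}\label{breather}
\tau=1+2\re\se+H|\se|^2,\qquad H=\frac{|q-\bar p|^2}{4\im q\,\im p}.
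\end{equation}

\subsection{Proof of Proposition \ref{radprop}}
The map $\iota(p)=-\frac12(p+\sqrt{12-3p^2})$ is an involution of $(-\sqrt3,0)$ with $\iota'<0$ and $\lambda\circ\iota=\lambda$. Consider the space of $\mathsf r\in C_c^\infty((-\sqrt3,0))$ with $\bar{\mathsf r}=|\iota'|\,\mathsf r\circ\iota$. For such $\mathsf r$, the operator
\[
\mathcal KX=s\,\mathsf r\,e^{i\vartheta}\,X\circ\iota,\qquad \vartheta=(\iota(p)-p)x+(\iota(p)^2-p^2)t,
\]
is self-adjoint on $L^2(\R)$, and $\mathcal K^2$ is multiplication by $s^2|\mathsf r|^2/|\iota'|$. Below, $s$ is small and $t$ lies in a compact set.

\emph{Construction.} By \eqref{van}, the equation $j=\mathcal K(m^\sharp+d[j]_+)$ has a unique solution for every $(x,t)$. This $j$ and all its $(x,t)$-derivatives are $O(s)$ in $L^2$, uniformly in $x$. The function $m=m^\sharp+d[j]$ satisfies \eqref{rescond} and $m_+-m_-=\mathcal Km_+$.

The first two paragraphs of the proof of Lemma \ref{mslemma} apply to $m$, with $m_+\overline{m_-}$ in place of $|m^\sharp|^2$. Indeed, $\int(m_+\overline{m_-}-1)\,dp$ is real because $\mathcal K$ is self-adjoint. Also, the jump condition for $\Psi$ commutes with $\partial_x$, $\partial_t$, and multiplication by $\lambda(p)$. We obtain a real smooth solution $(u,v)=(m_{1,x}/2i,\,m_{1,t}/4i)$ of \eqref{sys}. All derivatives of $(u-U,v-V)$ are $O(s)$.

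\emph{Decay as $x\to+\infty$.} For $x$ large and $y\ge0$, the phase $\vartheta+y\iota$ has $p$-derivative $(x+y)\iota'-x+O(1)$, of modulus $\gtrsim x+y$. Integration by parts gives
\[
\int\varphi\,e^{i(\vartheta+y\iota)}\,dp=O((x+y)^{-N})
\]
for all $N$ and $\varphi\in C_c^\infty((-\sqrt3,0))$. On the support of $\mathsf r$, $m_+$ is the sum of a rational function with bounded derivatives and $(\mathcal Cj)_+=\int_0^\infty e^{iyp}\hat\jmath(y)\,dy$, where $\hat\jmath$ is bounded in $L^2$. Since $j=\mathcal Km_+$, the integral of $j$ against any smooth function is $O(x^{-N})$. The residues of $m$ are exponentially small. So $m_1$, and $m(p)-1$ for nonreal $p$ other than the $\sfp_l$, are $O(x^{-N})$.

\emph{Decay as $x\to-\infty$.} Let $\mathsf T=\exp\mathcal C[-\log(1-s^2|\mathsf r|^2/|\iota'|)]$ and $\tilde m=m/\mathsf T$. From $m_-=(1-\mathcal K)m_+$ we get
\[
\tilde\jmath:=\tilde m_+-\tilde m_-=\mathsf T_-^{-1}\mathcal K\,\mathsf T_-\tilde m_- .
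\]
The preceding argument, now with $y\le0$, shows that the integrals of $\tilde\jmath$ against smooth functions are $O(|x|^{-N})$. By \eqref{rescond}, $\tilde m(\sq_l)$ is exponentially small. Since $\mathbf C$ is invertible, $m=\mathsf T(p)\prod_l\frac{p-\sq_l}{p-\sfp_l}+O(|x|^{-N})$ away from $\R$ and the poles. Likewise, $m_1$ is a constant plus $O(|x|^{-N})$.

\emph{Conclusion.} These bounds are uniform in $s$. Interpolating them with the $O(s)$ bounds on the derivatives, we see that $(u,v)$ is of Schwartz class and tends to $(U,V)$ in $\mathcal S$ as $s\to0$. For $p\in\Omega_+\cup\sH$ we have $f=e^{ipx}m$. Since $m$ has a limit as $x\to-\infty$, we get $b=0$ on $\sH$. Finally, the initial data determine $f$, hence $m$ in $\C_+$ and the jump $j$. (Here $m$ continues analytically to $\C_-$ across $\R\setminus[-\sqrt3,0]$.) Since $m_+\ne0$ almost everywhere, they determine $s\mathsf r$. If $s\mathsf r\ne0$, then $j\ne0$ and $m$ is not rational, so $(u,v)$ is not a multi-soliton. \qed

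\end{document}
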